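\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rng}{rng}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathcal R}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}

\title{A short proof of ample generics\\ for connected Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the theorems of Kaïchouh and Le Maître: the full group of a hyperfinite ergodic equivalence relation of type III has ample generics, and every Polish group with ample generics embeds into a contractible one with the same property. For full groups, we paste together a dense sequence of tuples with finite orbits, and we use explicit involutions to show that the resulting tuple is generic. The argument also covers type II$_\infty$.
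\end{abstract}

We say that a Polish group $G$ has \textbf{ample generics} when, for each $n\geq 1$, some orbit of the action $g\cdot(g_1,\dots,g_n)=(gg_1g\inv,\dots,gg_ng\inv)$ is comeager in $G^n$. The notion goes back to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}. It was developed by Kechris and Rosendal \cite{KR}, who showed that it makes every homomorphism from $G$ to a separable topological group continuous.

The early examples were all non-archimedean\footnote{That is, isomorphic to closed subgroups of the group $\mathfrak S_\infty$ of permutations of $\N$.}, and Kechris and Rosendal asked whether this was unavoidable. In 2015, Malicki \cite{Mal} found totally disconnected counterexamples, while Kaïchouh and Le Maître \cite{KLM} found connected ones. The purpose of this paper is to give a simpler proof of the following three theorems from \cite{KLM}.

\begin{thmi}[Cor.~\ref{cor:L0}]\label{thm:A}
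A Polish group with ample generics is always a topological subgroup of some contractible Polish group with ample generics.
\end{thmi}

The larger group is the group $\LL^0(X,\mu,G)$ of $G$-valued measurable maps on $(X,\mu)$, which from now on denotes the interval $[0,1]$ with Lebesgue measure.

\begin{thmi}[Cor.~\ref{cor:L0}]\label{thm:B}
Ample generics pass from a Polish group $G$ to $\LL^0(X,\mu,G)$.
\end{thmi}

The converse was later proved by Kwiatkowska and Malicki \cite{KM}.

Most of the work in \cite{KLM} goes into a second family of examples. Let $T$ be an ergodic non-singular automorphism of $(X,\mu)$. Its \textbf{full group} $[T]$ consists of the Borel bijections that move each point within its $T$-orbit, taken up to null sets. One says that $T$ is of \textbf{type III} if no $\sigma$-finite measure equivalent to $\mu$ is $T$-invariant.

\begin{thmi}[Cor.~\ref{cor:typeIII}]\label{thm:C}
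For every ergodic automorphism $T$ of type III, the group $[T]$, with its uniform topology, has ample generics.
\end{thmi}

These groups are simple \cite{Eig} and contractible \cite{Dan}.

The only earlier proof of Theorem \ref{thm:C} that we know is the one in \cite{KLM}. It describes the generic tuples by the isomorphism types of their orbits. It shows that they form a $G_\delta$ set by embedding the full group into $\LL^0(X,\mu,\mathfrak S_\infty)$, that this set is dense, and that any two of its members are conjugate. The last step uses transversals, measurable selection, and the equivalence of any two non-null sets, which is derived from the Hajian--Ito theorem on weakly wandering sets and the Schröder--Bernstein theorem.

None of these steps is needed here. We place infinitely many disjoint copies of $X$ inside $X$, and we let a dense sequence of tuples with finite orbits act on them. Exchanging a set with its image in the $k$-th copy makes the resulting tuple imitate the $k$-th term of the sequence on that set, up to a small error (Lemma \ref{lem:swap}). This one computation verifies both hypotheses of a classical test for comeager orbits (Lemma \ref{lem:test}). The same test gives Theorem \ref{thm:B}. The original proof of that theorem was already short, and the gain there is to dispense with the Jankov--von Neumann theorem and the $G_\delta$ lemmas.

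The closest precedent for our method is Malicki's proof for permutation groups attached to P-ideals \cite{Mal}. He applies the same test to a tuple containing all finite configurations, and he brings these into position by small permutations. The density of tuples with finite orbits is also used in \cite{KLM}, following Eisenmann and Glasner \cite{EG}. Our contribution is to show that copies of the whole space can take the place of finite configurations, so that no analysis of orbit types is required. Apart from basic measure theory and descriptive set theory, we only take for granted that the spaces and groups involved are Polish.

\section{A test for comeager orbits}

The following lemma is well known and belongs to the circle of ideas around Effros' theorem; see \cite[Sec.~3]{KR} and \cite{Mal}. We include its proof.

\begin{lem}\label{lem:test}
Let a Polish group $G$ act continuously on a Polish space $Y$, and let $y\in Y$ have a dense orbit. Then $G\cdot y$ is comeager if and only if $\overline{V\cdot y}$ is a neighborhood of $y$ for every neighborhood $V$ of the identity.
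\end{lem}

\begin{proof}
Suppose that $G\cdot y$ is comeager. Given $V$, choose an identity neighborhood $W$ with $W\inv W\subseteq V$. Countably many translates of $W\cdot y$ cover the orbit, so $\overline{W\cdot y}$ contains a nonempty open set $O$. Pick $w\in W$ with $w\cdot y\in O$. Then $y\in w\inv\cdot O\subseteq\overline{V\cdot y}$.

Conversely, assume the condition on neighborhoods, and let $(F_k)$ be a sequence of closed sets covering $G\cdot y$. The closed sets $\{g: g\cdot y\in F_k\}$ cover $G$, so by Baire's theorem one of them contains a translate $gV$ of an identity neighborhood. Then $F_k\supseteq g\cdot\overline{V\cdot y}$ has nonempty interior. Thus the orbit is not meager. Being analytic, it has the Baire property \cite[Thm.~21.6]{Kec}, so it is comeager in some nonempty open set $O$. It is then comeager in the open set $G\cdot O$, which contains $G\cdot y$ and is therefore dense.
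\end{proof}

\section{Ample generics pass to \texorpdfstring{$\LL^0(X,\mu,G)$}{L0(X,mu,G)}}

Let $Y$ be a Polish space with a compatible metric $d\leq1$. We write $\LL^0(Y)=\LL^0(X,\mu,Y)$ for the space of measurable maps $X\to Y$ modulo null sets, with the metric
$$\rho(f,f')=\int_X d(f(x),f'(x))\,d\mu(x).$$
The induced topology is that of convergence in measure. It is Polish and independent of $d$ \cite[Props.~6 and 7]{Moo}. If a Polish group $G$ acts continuously on $Y$, then $\LL^0(G)$ is a Polish group acting pointwise on $\LL^0(Y)$, and this action is continuous, as one sees by passing to almost everywhere convergent subsequences. The sets
$$N(V,\epsilon)=\{g\in \LL^0(G):\mu(\{x: g(x)\notin V\})<\epsilon\},$$
where $\epsilon>0$ and $V$ is an open identity neighborhood in $G$, form a neighborhood basis at the identity.

\begin{thm}\label{thm:L0}
If $y$ has a comeager $G$-orbit in $Y$, then the constant map $\bar y$ has a comeager $\LL^0(G)$-orbit in $\LL^0(Y)$.
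\end{thm}

\begin{proof}
Fix $V$ and $\epsilon$ as above, and a dense sequence $(g_j)$ in $G$. By Lemma \ref{lem:test}, the set $\overline{V\cdot y}$ contains an open ball $B(y,r)$.

Let $f\in\LL^0(Y)$ and $\delta>0$. For $x\in X$, let $g(x)$ be the first $g_j$ such that $d(g_j\cdot y,f(x))<\delta$ and such that $g_j\in V$ in case $f(x)\in B(y,r)$. There is one, since these conditions define a nonempty open subset of $G$. The map $g$ is measurable and $\rho(g\cdot\bar y,f)\leq\delta$, so the orbit of $\bar y$ is dense.

If moreover $\rho(f,\bar y)<r\epsilon$, then $g\in N(V,\epsilon)$ by Markov's inequality. So the closure of $N(V,\epsilon)\cdot\bar y$ is a neighborhood of $\bar y$, and Lemma \ref{lem:test} applies.
\end{proof}

\begin{cor}\label{cor:L0}
If $G$ is a Polish group with ample generics, then $\LL^0(G)$ has ample generics, is contractible, and contains a copy of $G$.
\end{cor}

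\begin{proof}
For the first claim, take $Y=G^n$ in Theorem \ref{thm:L0} and identify $\LL^0(G^n)$ with $\LL^0(G)^n$. For the second, let $f_t$ be equal to $f$ on $[0,t)$ and to the identity of $G$ elsewhere. Since $\rho(f_t,f'_s)\leq\rho(f,f')+|t-s|$, this defines a contraction. Finally, the constant maps form an isometric copy of $G$.
\end{proof}

\section{Type III relations are compressible}

Let a countable group $\Gamma=\{\gamma_0,\gamma_1,\dots\}$ act on $(X,\mu)$ by Borel bijections that preserve null sets. We call its orbit relation $\RR$ a \textbf{non-singular equivalence relation}. It is \textbf{ergodic} if all invariant Borel sets are null or conull. An ergodic relation is of \textbf{type III} if it has no invariant $\sigma$-finite measure equivalent to $\mu$.

We denote by $[[\RR]]$ the set of Borel injections $\varphi$, defined on Borel subsets of $X$, whose graph lies in $\RR$. Each of them is piecewise given by elements of $\Gamma$, so both $\varphi$ and $\varphi\inv$ preserve null sets. All sets below are Borel. We discard null sets freely, which is harmless because their $\Gamma$-saturations are null.

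\begin{df}
The relation $\RR$ is \textbf{compressible} if there are maps $\varphi_k\in[[\RR]]$, for $k\in\N$, with domain $X$ and pairwise disjoint ranges.
\end{df}

The next proposition is classical; see \cite[Lem.~6]{HIK} for a single automorphism. We prove it directly, by combining a greedy construction with the standard device of taking an infimum along orbits to make a bounded cocycle a coboundary.

\begin{prop}\label{prop:compress}
Let $\RR$ be ergodic of type III and let $\mu(A)>0$. Then some $\varphi\in[[\RR]]$ maps almost all of $X$ into $A$. In particular, $\RR$ is compressible.
\end{prop}

\begin{proof}
Let $\omega_\gamma:X\to(0,\infty)$ be the Radon--Nikodym derivative defined by $\mu(\gamma E)=\int_E\omega_\gamma\,d\mu$. For a non-null set $B$, put
$$h_B(x)=\inf\{\omega_\gamma(x):\gamma\in\Gamma,\ \gamma x\in B\}.$$
This is almost everywhere finite by ergodicity. The chain rule $\omega_{\gamma'\gamma}(x)=\omega_{\gamma'}(\gamma x)\,\omega_\gamma(x)$ gives $h_B(x)=h_B(\gamma x)\,\omega_\gamma(x)$. So the $\sigma$-finite measure $h_B\,d\mu$ is invariant, and so is the set $\{h_B>0\}$. This set cannot be conull in type III, hence $h_B=0$ almost everywhere.

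Now let $c=\mu(A)/2$, and define inductively
$$D_j=\Big\{x\notin\bigcup_{i<j}D_i\ :\ \gamma_jx\in A\setminus\bigcup_{i<j}\gamma_iD_i\ \text{ and }\ \omega_{\gamma_j}(x)<c\Big\}.$$
The map $\varphi$ equal to $\gamma_j$ on each $D_j$ is an injection into $A$. Its range has measure $\sum_j\int_{D_j}\omega_{\gamma_j}\,d\mu\leq c$, so $B=A\setminus\rng\varphi$ is non-null. Since $h_B=0$, for almost every $x$ there is $j$ with $\gamma_jx\in B$ and $\omega_{\gamma_j}(x)<c$. By the definition of $D_j$, such an $x$ lies in $D_0\cup\dots\cup D_j$. Thus $\varphi$ is defined almost everywhere.

Applying this to a sequence of disjoint non-null sets shows that $\RR$ is compressible.
\end{proof}

\section{A generic tuple in the full group}\label{sec:full}

The \textbf{full group} $[\RR]$ is the group of bijections of $X$ that belong to $[[\RR]]$, modulo null sets. It is a Polish group (see \cite{HO}) for the \textbf{uniform topology}, which is induced by
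$$d_u(S,T)=\mu(\{x: Sx\neq Tx\}).$$
The relation $\RR$ is \textbf{hyperfinite} if, off a null set, it is the union of an increasing sequence of Borel equivalence relations $\RR_m$ with finite classes.

Fix $n\geq1$, and write $\bar S=(S_1,\dots,S_n)$ for elements of $[\RR]^n$. Call $\bar S$ \textbf{periodic} if almost all orbits of the group $\langle S_1,\dots,S_n\rangle$ are finite. We begin with a standard approximation.

\begin{lem}\label{lem:periodic}
If $\RR$ is hyperfinite, the periodic tuples are dense in $[\RR]^n$.
\end{lem}

\begin{proof}
Let $S\in[\RR]$. On each $\RR_m$-class $F$, define $S^{(m)}$ to be $S$ on $F\cap S\inv F$, and to be the increasing bijection from $F\setminus S\inv F$ to $F\setminus SF$ on the rest. Then $S^{(m)}\in[\RR]$ preserves every $\RR_m$-class. It agrees with $S$ on $\{x:(x,Sx)\in\RR_m\}$, and these sets increase to $X$. So any tuple $\bar S$ is the limit of the periodic tuples $(S_1^{(m)},\dots,S_n^{(m)})$.
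\end{proof}

Suppose now that $\RR$ is hyperfinite and compressible. Fix maps $\varphi_k$ witnessing compressibility, and put $X_k=\varphi_k(X)$. Choose a countable dense set of periodic tuples, and list it as $(\bar S^k)_{k\in\N}$ with each element repeated infinitely often. Every tuple is then the limit of a subsequence of $(\bar S^k)$. Define $\bar T\in[\RR]^n$ by
$$T_i=\varphi_kS^k_i\varphi_k\inv\ \text{ on }X_k,\qquad T_i=\mathrm{id}\ \text{ outside }\bigcup_kX_k.$$
This tuple is periodic and leaves each $X_k$ invariant.

\begin{lem}\label{lem:swap}
Let $C$ be a $\bar T$-invariant set that contains $X_k$ for all large $k$. Then every tuple $\bar S$ that agrees with $\bar T$ outside $C$ is a limit of conjugates of $\bar T$ by involutions supported in $C$.
\end{lem}

\begin{proof}
Take $k$ such that $X_k\subseteq C$. The set $C\setminus X_k$ is disjoint from its image under $\varphi_k$, which lies in $X_k$. Let $U_k$ be the involution that exchanges these two sets by $\varphi_k$ and $\varphi_k\inv$, and fixes all other points. It is supported in $C$.

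Outside $C$ we have $U_kT_iU_k=T_i=S_i$. In particular $S_i$ preserves $X\setminus C$, hence also $C$. Next, let $x\in C$ satisfy $x\notin X_k$, $S_ix\notin X_k$ and $S_i^kx=S_ix$. Both $x$ and $S_ix$ lie in $C\setminus X_k$, so
$$T_iU_kx=T_i\varphi_kx=\varphi_kS_i^kx=\varphi_kS_ix=U_kS_ix.$$
It follows that
$$d_u(U_kT_iU_k,S_i)\leq\mu(X_k)+\mu(S_i\inv X_k)+d_u(S_i^k,S_i).$$
The first two terms tend to $0$, because $(X_k)_k$ and $(S_i\inv X_k)_k$ are sequences of disjoint sets. The third tends to $0$, for all $i$ at once, along a subsequence for which $\bar S^k\to\bar S$.
\end{proof}

\begin{thm}\label{thm:main}
The full group of a hyperfinite compressible non-singular equivalence relation has ample generics.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:test} to $\bar T$. Its orbit is dense, by Lemma \ref{lem:swap} with $C=X$.

Let $\epsilon>0$, let $V=\{U\in[\RR]:d_u(U,\mathrm{id})<3\epsilon\}$, and let $\Lambda=\langle T_1,\dots,T_n\rangle$. Choose $N$ such that $\mu(\bigcup_{k\geq N}X_k)<\epsilon$. As $\bar T$ is periodic, there is a finite set $F\subseteq\Lambda$ for which $Z=\{x:\Lambda x\neq Fx\}$ has measure less than $\epsilon$. By absolute continuity, there is $\delta>0$ such that $\mu(D)<\delta$ implies $\mu(F\inv D)<\epsilon$.

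Consider any $\bar S$ with $\sum_id_u(S_i,T_i)<\delta$. The set $D=\bigcup_i\{x:S_ix\neq T_ix\}$ has measure less than $\delta$, and $\Lambda D\subseteq Z\cup F\inv D$. Hence
$$C=\Lambda D\cup\bigcup_{k\geq N}X_k$$
has measure less than $3\epsilon$. It satisfies the hypotheses of Lemma \ref{lem:swap}, so $\bar S$ belongs to the closure of $V\cdot\bar T$. This closure is thus a neighborhood of $\bar T$, as required.
\end{proof}

Combining Theorem \ref{thm:main} with Proposition \ref{prop:compress}, we obtain the following.

\begin{cor}\label{cor:typeIII}
If $\RR$ is hyperfinite, ergodic and of type III, then $[\RR]$ has ample generics.\qed
\end{cor}

This contains Theorem \ref{thm:C}, because the orbit relation of an ergodic non-singular automorphism $T$ is hyperfinite \cite{Kri}. For completeness, we recall why. Let $\RR_m$ be generated by the pairs $(x,Tx)$ with $x\notin M_m=(0,1/m)$. These relations increase to the orbit relation of $T$. By ergodicity, almost every orbit visits $M_m$. The set of last visits meets each orbit at most once, so it is null: otherwise, cutting it into two non-null parts would give two disjoint non-null invariant sets. The same holds for first visits. So almost every orbit visits $M_m$ infinitely often in both directions, and almost every $\RR_m$-class is finite.

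\section{Further remarks}

Type III was used only to obtain compressibility, so the proof reaches a case not treated in \cite{KLM}. Recall that an ergodic relation on $(X,\mu)$ that preserves a $\sigma$-finite measure $\nu$ equivalent to $\mu$ is of \textbf{type II$_1$} if $\nu$ is finite, and of \textbf{type II$_\infty$} otherwise.

\begin{thm}
The full group of a hyperfinite ergodic relation $\RR$ on $(X,\mu)$ has ample generics if and only if $\RR$ is not of type II$_1$.
\end{thm}

\begin{proof}
In type II$_1$, the map $S\mapsto\nu(\{x:Sx\neq x\})$ is a continuous non-constant conjugacy invariant, so no conjugacy class is dense.

It remains to check the familiar fact that relations of type II$_\infty$ are compressible. Partition $X$ into sets $E_l$ of finite $\nu$-measure, and choose pairwise disjoint sets $A_{k,l}$ with $\nu(A_{k,l})>\nu(E_l)$. Run the greedy construction of Proposition \ref{prop:compress} from $E_l$ into $A_{k,l}$, without the condition on derivatives. The resulting injection preserves $\nu$, so it misses a non-null subset of $A_{k,l}$. Almost every orbit meets that subset, so the injection is defined almost everywhere on $E_l$. Gluing these maps over $l$ gives $\varphi_k$.
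\end{proof}

Lemmas \ref{lem:periodic} and \ref{lem:swap} and Theorem \ref{thm:main} use neither ergodicity nor the absence of atoms. Take $X=\N$, a fully supported probability measure, and $\RR=\N\times\N$: they then give the known fact that $\mathfrak S_\infty$ has ample generics. Together with Corollary \ref{cor:L0}, this is a complete proof that the contractible group $\LL^0(\mathfrak S_\infty)$ has them too.

\begin{rmq}
Hyperfiniteness enters only through Lemma \ref{lem:periodic}. For an arbitrary compressible relation, the same argument, carried out in the closure of the set of periodic tuples, gives a diagonal conjugacy class that is comeager in this closure. It does not decide the conjecture of \cite{KLM} that full groups of non-hyperfinite type III relations fail to have ample generics.
\end{rmq}

\end{document}
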